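\documentclass[12pt]{amsart}

\usepackage[text={400pt,660pt},centering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\ahom}{\overline{\a}}

\begin{document}

\title[Large-scale doubling for periodic equations]{An elementary proof of large-scale doubling for periodic elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
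We give a short, self-contained proof of the large-scale doubling and three-ellipsoid inequalities of Armstrong, Kuusi and Smart for elliptic equations with periodic coefficients. It uses the Caccioppoli inequality and finite differences, and needs no correctors, harmonic approximation or induction on scales. It also removes the iterated logarithm from their estimates: an initial doubling ratio~$M$ gives a doubling ratio of at most~$M^C$ on every scale down to~$C\log M$.
\end{abstract}


\maketitle

\section{Introduction}

The mean of the square of a harmonic function over the ball~$B_r$ is a power series in~$r$ with nonnegative coefficients. Its logarithm is therefore convex in~$\log r$. This gives the \emph{three-ball inequality}
\begin{equation*}
\| u \|_{L^2(B_{\theta r})}
\leq
\| u \|_{L^2(B_{\theta^2 r})}^{1/2}
\| u \|_{L^2(B_{r})}^{1/2}
\,, \qquad \theta\in(0,1)\,,
\end{equation*}
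as well as the \emph{doubling inequality}: a bound on~$\| u \|_{L^2(B_r)} / \| u \|_{L^2(B_{\theta r})}$ at one radius persists at all smaller radii.

\smallskip

Armstrong, Kuusi and Smart~\cite{AKS2} proved versions of both inequalities for equations with measurable periodic coefficients, valid on an optimal range of large scales. In this note we show that their theorem has nearly the same explanation as the harmonic case. On the whole range of scales in question, the size of a solution is comparable to a single polynomial in~$r$ with nonnegative coefficients.

\subsection*{Statement of the main result}
Let~$d\geq 2$ and~$\Lambda\geq1$, and let~$\a(\cdot)$ be a measurable field of real symmetric matrices on~$\Rd$ such that
\begin{equation}
\label{e.assumptions}
I_d \leq \a \leq \Lambda I_d
\qquad \mbox{and} \qquad
\a(\cdot+z) = \a \quad \mbox{for all } z\in\Zd \,.
\end{equation}
By a \emph{solution in~$U$} we mean a function~$u\in H^1(U)$ which satisfies
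\begin{equation*}
-\nabla\cdot\a\nabla u = 0 \quad \mbox{in } U
\end{equation*}
in the weak sense. As in~\cite{AKS2}, we measure solutions on the ellipsoids
\begin{equation*}
E_r := \bigl\{ x\in\Rd \,:\, x\cdot \ahom^{\,-1} x < r^2 \bigr\} \,,
\end{equation*}
where~$\ahom$ is the homogenized matrix. All we need to know about~$\ahom$ is that $I_d\leq\ahom\leq\Lambda I_d$, so that $B_r \subseteq E_r \subseteq B_{\sqrt\Lambda r}$.

\begin{theorem}
\label{t.main}
There are constants~$C(d,\Lambda)\in[1,\infty)$ and~$\theta(d,\Lambda)\in(0,\frac12]$ with the following property. Let~$M\geq5$ and~$R\geq C\log M$, and let~$u$ be a solution in~$E_R$ with
\begin{equation}
\label{e.hyp}
\| u \|_{L^2(E_R)} \leq M \| u \|_{L^2(E_{\theta R})} \,.
\end{equation}
Then, for every~$r\in[C\log M,R]$,
\begin{equation}
\label{e.three}
\| u \|_{L^2(E_{\theta r})}
\leq
M^C \| u \|_{L^2(E_{\theta^2 r})}^{1/2} \| u \|_{L^2(E_{r})}^{1/2}
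\end{equation}
and
\begin{equation}
\label{e.doubling}
\| u \|_{L^2(E_r)} \leq M^C \| u \|_{L^2(E_{\theta r})} \,.
\end{equation}
\end{theorem}

In~\cite[Theorem 1.1]{AKS2}, the function~$u$ is a solution in~$E_{2R}$ and the prefactor in both conclusions is
\begin{equation}
\label{e.old}
M^{C \min\{ \log\log M ,\, \log (R/r) \}} \,.
\end{equation}
Since $\min\{\log\log 5,\log 2\}>\frac13$, Theorem~\ref{t.main} gives that statement as printed for~$r\leq R/2$, and gives it for all~$r\leq R$ with~$\log(R/r)$ read as~$\log(2R/r)$. Some such reading is necessary: at~$r=R$ the expression~\eqref{e.old} equals one, and neither inequality is true with that prefactor (Remark~\ref{r.endpoint}).

\smallskip

Theorem~\ref{t.main} also shows that the factor~$\log\log M$ in~\eqref{e.old} can be removed. Whether this is possible was asked in~\cite[Remark 4.1]{AKS2}, where the factor was expected to be sharp. The minimal scale~$C\log M$ cannot be lowered in general, as is deduced in~\cite{AKS2} from an example of Filonov~\cite{Fil}.

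\smallskip

The proof goes as follows. Differences of a solution along~$\Zd$ are again solutions, so by the Caccioppoli inequality they obey Cauchy estimates. Fix an integer~$m\approx\log M$, and let~$P(t)$ be the polynomial whose $k$th derivative at zero, for~$k<m$, is the size of the~$k$th differences of~$u$ on the unit cell. Write $H(r):=r^{-d/2}\|u\|_{L^2(E_r)}$. The Cauchy estimates and Taylor's formula give, for a constant~$K(d,\Lambda)$ and all~$r\in[Km,R]$,
\begin{equation*}
K^{-1} P(r/K) \leq H(r) \leq K P(Kr) + (Kr/R)^m H(R) \,.
\end{equation*}
The hypothesis~\eqref{e.hyp} implies that~$P$ dominates the remainder at the single scale~$r=\theta R$. As~$r$ decreases, the remainder decays like~$r^m$, which is faster than every term of~$P$. Hence~$P$ dominates the remainder on all smaller scales, and~$H$ inherits the doubling property of~$P$.

\subsection*{Comparison to previous works}
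Lin and Shen~\cite{LS} obtained a doubling inequality in periodic homogenization by compactness. Three-ball inequalities with additive errors were then proved by Kenig and Zhu~\cite{KZ} and by Armstrong, Kuusi and Smart~\cite{AKS1}, and explicit doubling inequalities by Kenig, Zhu and Zhuge~\cite{KZZ}.

\smallskip

The proof in~\cite{AKS2} starts from the large-scale analyticity theorem of~\cite{AKS1}, which approximates~$u$ by solutions built from correctors of arbitrarily high order. These are compared with~$\ahom$-harmonic polynomials, the resulting three-ellipsoid inequality is iterated down to scale~$C(\log M)^4$, and a separate argument reaches~$C\log M$. We use none of these results. That route does give extra information above scale~$C(\log M)^4$, notably a three-ellipsoid prefactor close to one. This is not part of~\cite[Theorem 1.1]{AKS2}, and we do not recover it.

\smallskip

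Several of our ingredients are borrowed, although all are proved below. The use of lattice differences is due to Moser and Struwe~\cite{MS}, and Cauchy-type bounds for them appear in~\cite[Lemma 3.1]{AKS1}. Bou-Rabee, Cooperman and Ganguly~\cite[Lemma A.2]{BCG} combined such bounds with a discrete Taylor formula, without correctors, on the way to a three-ball inequality with an additive error on periodic planar graphs. Lemmas~\ref{l.taylor} and~\ref{l.cauchy} adapt their argument, with a discrete Sobolev inequality in place of Moser's estimate. The choice~$m\approx\log M$ and the absorption of the remainder at the top scale occur in~\cite{AKS2}. For harmonic functions on~$\Zd$, Lippner and Mangoubi~\cite{LM} derived three-circles theorems from expansions with nonnegative coefficients. What we add is the two-sided comparison of~$H$ with one scalar polynomial on all scales at once. Since nothing is iterated from scale to scale, we can afford to lose a factor~$C^m$, and no sharp inequality for harmonic functions is needed.

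\subsection*{Outline of the paper}
Section~\ref{s.prelims} contains two inequalities for finite differences of arbitrary functions. In Section~\ref{s.cauchy} we prove the Cauchy estimates and compare~$H$ with~$P$. Theorem~\ref{t.main} is proved in Section~\ref{s.proof}.

\section{Preliminaries}
\label{s.prelims}

\subsection{Notation}
The letter~$C$ stands for a constant depending only on~$(d,\Lambda)$, which may change from line to line. We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$, and set
\begin{equation*}
Q_s:=(-s,s)^d\,, \qquad \square:=(0,1)^d\,, \qquad |z|_1:=|z_1|+\cdots+|z_d| \,.
\end{equation*}
For~$e\in\{\pm e_1,\ldots,\pm e_d\}$, let $D_e v := v(\cdot+e)-v$. We denote by~$\D_k$ the set of products of~$k$ such operators, with~$\D_0$ consisting of the identity. For $S\subseteq\{1,\ldots,d\}$, let $D_S:=\prod_{i\in S}D_{e_i}\in\D_{|S|}$.

Given~$u\in L^2_{\mathrm{loc}}(\Rd)$, we define, for $k\in\N_0$ and $t\geq0$,
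\begin{equation*}
A_k(t) := \max\bigl\{ \| Du \|_{L^2(z+\square)} \,:\, D\in\D_k,\ z\in\Zd,\ |z|_1\leq t \bigr\} \,.
\end{equation*}
This is nondecreasing in~$t$. For~$r>0$ and~$m\in\N$, we put
\begin{equation*}
H(r) := r^{-d/2} \| u \|_{L^2(E_r)}
\qquad \mbox{and} \qquad
P_m(t) := \sum_{k=0}^{m-1} A_k(0) \frac{t^k}{k!} \,.
\end{equation*}
Since the coefficients of~$P_m$ are nonnegative,
\begin{equation}
\label{e.P}
P_m(t) \leq P_m(s) \leq (s/t)^m P_m(t) \qquad \mbox{for } 0<t\leq s \,.
\end{equation}

\subsection{Two inequalities for finite differences}
The first is a form of Taylor's theorem.

\begin{lemma}
\label{l.taylor}
For every~$u\in L^2_{\mathrm{loc}}(\Rd)$,~$m\in\N$ and~$t\geq0$,
\begin{equation*}
A_0(t) \leq P_m(t) + \frac{t^m}{m!} A_m(t) \,.
\end{equation*}
\end{lemma}
\begin{proof}
Let~$z\in\Zd$ with~$n:=|z|_1\leq t$. Join~$0$ to~$z$ by a nearest-neighbor path $y_0,\ldots,y_n$ with~$|y_j|_1=j$. If~$D\in\D_k$, then $D_{y_{j+1}-y_j}D\in\D_{k+1}$, so
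\begin{equation*}
\| Du \|_{L^2(y_{j+1}+\square)}
\leq
\| Du \|_{L^2(y_{j}+\square)} + A_{k+1}(j) \,.
\end{equation*}
Summing over~$j<n$ and using the monotonicity of~$A_{k+1}$, we get
\begin{equation*}
A_k(t) \leq A_k(0) + \int_0^t A_{k+1}(s)\,ds \,.
\end{equation*}
Applying this for~$k=0,\ldots,m-1$ in turn gives
\begin{equation*}
A_0(t) \leq P_m(t) + \int_0^t \frac{(t-s)^{m-1}}{(m-1)!} A_m(s)\,ds
\leq P_m(t) + \frac{t^m}{m!} A_m(t) \,. \qedhere
\end{equation*}
\end{proof}

The second is a discrete Sobolev inequality, which bounds a function on one cell by averages over a large cube.

\begin{lemma}
\label{l.sobolev}
For every~$v\in L^2_{\mathrm{loc}}(\Rd)$,~$n\in\N$ and~$z\in\Zd$ with~$|z|_1\leq n$,
\begin{equation*}
\| v \|_{L^2(z+\square)}
\leq
\sum_{S\subseteq\{1,\ldots,d\}} (2n)^{|S|-d/2} \| D_S v \|_{L^2(Q_n)} \,.
\end{equation*}
\end{lemma}
\begin{proof}
Let~$I:=\{-n,\ldots,n-1\}$. For~$f:\Z\to\R$ and~$|i|\leq n$, comparing~$|f(i)|$ with the minimum of~$|f|$ on~$I$ shows that
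\begin{equation*}
|f(i)| \leq \frac1{2n}\sum_{j\in I}|f(j)| + \sum_{j\in I}|f(j+1)-f(j)| \,.
\end{equation*}
Using this in each of the~$d$ coordinates, we find that, for~$x\in\square$,
\begin{equation*}
|v(x+z)| \leq \sum_{S} (2n)^{|S|-d} \sum_{y\in I^d} |D_S v(x+y)| \,.
\end{equation*}
Take the~$L^2(\square)$ norm in~$x$. The~$(2n)^d$ cells~$y+\square$ with $y\in I^d$ tile~$Q_n$, so the Cauchy--Schwarz inequality for the sum over~$y$ gives the lemma.
\end{proof}

\section{Cauchy estimates and the comparison polynomial}
\label{s.cauchy}

From now on~$u$ is a solution in~$E_R$. We extend it by zero, only so that~$A_k(t)$ is defined for all~$k$ and~$t$.

\subsection{Differences of solutions}
The next lemma is the only place where the equation is used.

\begin{lemma}
\label{l.cauchy}
There exists~$L(d,\Lambda)<\infty$ such that, for every~$k\in\N_0$ and every~$r$ with $L(k+1)\leq r\leq R$,
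\begin{equation}
\label{e.cauchy}
A_k(r/L) \leq L^{k+1} \frac{k!}{r^k} H(r) \,.
\end{equation}
\end{lemma}
\begin{proof}
Let~$s>0$ and~$h\geq1$, and let~$v$ be a solution in~$Q_{s+2h}$. By periodicity, each~$D_ev$ is a solution in~$Q_s$. Moreover,
\begin{equation}
\label{e.step}
\| D_e v \|_{L^2(Q_s)}
\leq
\| \nabla v \|_{L^2(Q_{s+h})}
\leq
\frac{2\Lambda}{h} \| v \|_{L^2(Q_{s+2h})} \,.
\end{equation}
The first inequality follows from $D_ev=\int_0^1 e\cdot\nabla v(\cdot+te)\,dt$. The second is the Caccioppoli inequality: testing the equation with~$\eta^2v$, where $\eta:=(1-h^{-1}\operatorname{dist}(\cdot,Q_{s+h}))_+$, gives $\|\eta\nabla v\|_{L^2}\leq2\Lambda\|v\nabla\eta\|_{L^2}$.

Set~$n:=\lfloor r/(3\sqrt d)\rfloor$, so that~$Q_{3n}\subseteq E_r$. If~$L\geq6d^{3/2}$, then
\begin{equation}
\label{e.n}
n \geq \frac{r}{6\sqrt d} \geq \max\Bigl\{ k+d ,\, \frac rL \Bigr\} \,.
\end{equation}
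For~$j\leq k+d$ and~$D\in\D_j$, we apply~\eqref{e.step}~$j$ times with $h:=n/(k+d)\geq1$. Since~$n+2jh\leq3n$, this yields
\begin{equation*}
\| Du \|_{L^2(Q_n)} \leq \biggl( \frac{2\Lambda(k+d)}{n} \biggr)^{\!j} \| u \|_{L^2(E_r)} \,.
\end{equation*}
Now apply Lemma~\ref{l.sobolev} to each difference of~$u$ of order~$k$, and bound each of the~$2^d$ terms by the last display with~$j=k+|S|$. We obtain
\begin{equation*}
A_k(n) \leq 2^d \bigl( 4\Lambda(k+d) \bigr)^{k+d} \, n^{-k-d/2} \| u \|_{L^2(E_r)} \,.
\end{equation*}
Finally, $(k+d)^{k+d}\leq e^{k+d}(k+d)!\leq(2e)^{k+d}\,d!\,k!$. Together with~\eqref{e.n}, this gives $A_k(r/L)\leq C^{k+1}k!\,r^{-k}H(r)$ with~$C$ independent of~$L$, and we take~$L\geq C$.
\end{proof}

\subsection{Comparison with a polynomial}
The Cauchy estimate at scale~$r$ bounds the coefficients of~$P_m$, while the one at scale~$R$ bounds the Taylor remainder.

\begin{proposition}
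\label{p.compare}
There exists~$K(d,\Lambda)\geq3$ such that, for every~$m\in\N$ with $Km\leq R$,
\begin{align}
\label{e.lower}
P_m(r/K) &\leq K H(r)
&& \mbox{for } r\in[Km,R] \,,
\\
\label{e.upper}
H(r) &\leq K P_m(Kr) + \Bigl( \frac{Kr}{R} \Bigr)^{m} H(R)
&& \mbox{for } r\in[1,R] \,.
\end{align}
\end{proposition}
\begin{proof}
For~$r\geq1$, the ellipsoid~$E_r$ is covered, up to a null set, by at most~$Cr^d$ cells~$z+\square$ with~$|z|_1\leq Cr$. Lemma~\ref{l.cauchy} remains true when~$L$ is increased, so we may assume that~$L\geq2$ and
\begin{equation}
\label{e.cover}
H(r) \leq L A_0(Lr) \qquad \mbox{for } r\geq1 \,.
\end{equation}
Set~$K:=L^{d+2}$. For~$r\in[Km,R]$ and~$k<m$, the estimate~\eqref{e.cauchy} gives
\begin{equation*}
A_k(0) \frac{(r/K)^k}{k!} \leq L \Bigl( \frac LK \Bigr)^{k} H(r) \leq 2^{-k} L H(r) \,.
\end{equation*}
Summing over~$k$ proves~\eqref{e.lower}.

If~$1\leq r\leq R/L^2$, we use~\eqref{e.cover}, Lemma~\ref{l.taylor}, and then~\eqref{e.cauchy} with~$k=m$ at the scale $R\geq Km\geq L(m+1)$:
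\begin{align*}
H(r)
&\leq L P_m(Lr) + L\frac{(Lr)^m}{m!} A_m(R/L)
\\
&\leq L P_m(Lr) + L^{2m+2} \Bigl( \frac rR \Bigr)^{m} H(R) \,.
\end{align*}
This implies~\eqref{e.upper}, since~$L^{2m+2}\leq K^m$. If instead~$R/L^2<r\leq R$, then~\eqref{e.upper} holds because $H(r)\leq L^dH(R)$ and $Kr/R\geq L^d$.
\end{proof}

\section{The doubling and three-ellipsoid inequalities}
\label{s.proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let~$K$ be as in Proposition~\ref{p.compare}. Fix any positive $\theta\leq(eK)^{-1}$, and put~$m:=\lceil\log(2M)\rceil$ and~$P:=P_m$. Then
\begin{equation}
\label{e.m}
M (K\theta)^m \leq \tfrac12
\qquad \mbox{and} \qquad
m\leq 3\log M \,.
\end{equation}
We take~$C\geq3K\theta^{-2}$, so that $R\geq C\log M\geq\theta^{-2}Km$.

By the hypothesis~\eqref{e.hyp} and the bound~\eqref{e.upper} at~$r=\theta R$,
\begin{equation*}
H(R) \leq M\theta^{d/2} H(\theta R) \leq KM\theta^{d/2} P(K\theta R) + \tfrac12 H(R) \,.
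\end{equation*}
Absorbing the last term, we get
\begin{equation}
\label{e.top}
H(R) \leq 2KM\theta^{d/2} P(K\theta R) \leq 2KM P(R) \,.
\end{equation}
Now let~$Km\leq r\leq s\leq R$. We use~\eqref{e.upper} and~\eqref{e.top}, then~\eqref{e.P} on both terms, and then~\eqref{e.lower}:
\begin{align*}
H(s)
&\leq K P(Ks) + 2KM \Bigl( \frac{Ks}{R} \Bigr)^{m} P(R)
\\
&\leq 3KM \Bigl( \frac{K^2s}{r} \Bigr)^{m} P(r/K)
\leq 3K^2M \Bigl( \frac{K^2s}{r} \Bigr)^{m} H(r) \,.
\end{align*}
Taking~$r=\theta s$ and recalling that~$m\leq3\log M$, we obtain, for~$s\in[\theta^{-1}Km,R]$ and~$C$ large enough,
\begin{equation*}
\| u \|_{L^2(E_s)}
\leq 3K^2\theta^{-d/2} M \Bigl( \frac{K^2}{\theta} \Bigr)^{m} \| u \|_{L^2(E_{\theta s})}
\leq M^C \| u \|_{L^2(E_{\theta s})} \,.
\end{equation*}
This proves~\eqref{e.doubling}. For~$r\in[\theta^{-2}Km,R]$, the same inequality with~$s=\theta r$ gives
\begin{equation*}
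\| u \|_{L^2(E_{\theta r})}^2
\leq \| u \|_{L^2(E_{\theta r})} \| u \|_{L^2(E_{r})}
\leq M^C \| u \|_{L^2(E_{\theta^2 r})} \| u \|_{L^2(E_{r})} \,,
\end{equation*}
which proves~\eqref{e.three}.
\end{proof}

We close with two remarks on the prefactor. Neither is needed for the theorem.

\begin{remark}
\label{r.exponent}
For homogeneous harmonic polynomials the doubling ratio is the same on all scales, so the exponent of~$M$ in~\eqref{e.doubling} cannot be less than one. For~$r\leq\theta R$, it can be brought arbitrarily close to one by decreasing~$\theta$. Indeed, let~$u\not\equiv0$, $\theta<K^{-2}$ and $r\in[\theta^{-1}Km,\theta R]$. By~\eqref{e.top},~\eqref{e.P} and~\eqref{e.m}, the last term of~\eqref{e.upper} is at most~$KP(Kr)$, and so $H(r)\leq2KP(Kr)$. Since~$\log P(t)$ is convex in~$\log t$,
\begin{equation*}
\frac{P(Kr)}{P(\theta r/K)}
\leq
\biggl( \frac{P(R/K)}{P(K\theta R)} \biggr)^{\!\gamma}
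\leq
\bigl( 2K^2M\theta^{d/2} \bigr)^{\gamma}
\,, \qquad
\gamma := \frac{|\log\theta|+2\log K}{|\log\theta|-2\log K} \,,
\end{equation*}
where the second inequality comes from~\eqref{e.lower} and~\eqref{e.top}. Using~\eqref{e.lower} at~$\theta r$, we conclude that
\begin{equation*}
\| u \|_{L^2(E_r)} \leq (2K^2)^{1+\gamma} M^{\gamma} \| u \|_{L^2(E_{\theta r})} \,,
\end{equation*}
and~$\gamma\downarrow1$ as~$\theta\downarrow0$.
\end{remark}

\begin{remark}
\label{r.endpoint}
Neither inequality holds with prefactor one at~$r=R$, whatever the choice of~$C$ and~$\theta$. Take~$M=5\theta^{-d/2}$. For the doubling inequality,~$u\equiv1$ is a counterexample. For the three-ellipsoid inequality, let~$\Lambda>1$ and
\begin{equation*}
v(x):=x_1+\delta\cos(2\pi x_1)\,, \qquad \a:=(1+2\pi\delta)(\partial_1v)^{-1}I_d \,,
\end{equation*}
with~$\delta>0$ small enough that~\eqref{e.assumptions} holds. Given~$R$, the solution $u=1+\varepsilon v$ satisfies~\eqref{e.hyp} for small~$|\varepsilon|$, and
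\begin{equation*}
\log \frac{\| u \|_{L^2(E_r)}}{|E_r|^{1/2}} = \varepsilon g(r)+O(\varepsilon^2)\,,
\qquad
g(r):=\frac{\delta}{|E_1|}\int_{E_1}\cos(2\pi rx_1)\,dx \,.
\end{equation*}
Prefactor one, for both signs of~$\varepsilon$, would force $g(R)-2g(\theta R)+g(\theta^2R)=0$ for all large~$R$. The sequence~$j\mapsto g(\theta^{-j}R)$ would then be affine. It tends to zero by the Riemann--Lebesgue lemma, so~$g(R)=0$ for all large~$R$. This is impossible, since~$g$ is real analytic and~$g(0)=\delta$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AKS1}
S.~Armstrong, T.~Kuusi and C.~Smart.
Large-scale analyticity and unique continuation for periodic elliptic equations.
\emph{Comm. Pure Appl. Math.} 76 (2023). arXiv:2005.01199.

\bibitem{AKS2}
S.~Armstrong, T.~Kuusi and C.~Smart.
Optimal unique continuation for periodic elliptic equations on large scales.
arXiv:2107.14248, 2021.

\bibitem{BCG}
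A.~Bou-Rabee, W.~Cooperman and S.~Ganguly.
Unique continuation on planar graphs.
\emph{Discrete Analysis} 2025:16. arXiv:2309.13728.

\bibitem{Fil}
N.~Filonov.
Second-order elliptic equation of divergence form having a compactly supported solution.
\emph{J. Math. Sci.} 106 (2001), 3078--3086.

\bibitem{KZ}
C.~Kenig and J.~Zhu.
Propagation of smallness in elliptic periodic homogenization.
\emph{SIAM J. Math. Anal.} 53 (2021), 111--132.

\bibitem{KZZ}
C.~Kenig, J.~Zhu and J.~Zhuge.
Doubling inequalities and nodal sets in periodic elliptic homogenization.
\emph{Comm. Partial Differential Equations} 47 (2022). arXiv:2101.04841.

\bibitem{LS}
F.~Lin and Z.~Shen.
Nodal sets and doubling conditions in elliptic homogenization.
\emph{Acta Math. Sin. (Engl. Ser.)} 35 (2019). arXiv:1805.09475.

\bibitem{LM}
G.~Lippner and D.~Mangoubi.
Harmonic functions on the lattice: absolute monotonicity and propagation of smallness.
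\emph{Duke Math. J.} 164 (2015). arXiv:1312.4550.

\bibitem{MS}
J.~Moser and M.~Struwe.
On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus.
\emph{Bol. Soc. Brasil. Mat. (N.S.)} 23 (1992), 1--20.

\end{thebibliography}

\end{document}
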